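\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs, amsmath}
\usepackage{fullpage, bbm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CC{{\mathscr C}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\Der{\operatorname{Der}}
\newcommand\pdeg{\operatorname{pdeg}}
\newcommand\codim{\operatorname{codim}}
\newcommand\init{\operatorname{in}}
\newcommand{\one}{\mathbbm{1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
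\newtheorem{example}[equation]{Example}

\begin{document}

\title[Inductive Freeness of Multirestrictions]
{Inductive Freeness of Multirestrictions\\ to Flats of Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoge and R\"ohrle proved that the Ziegler restriction of an inductively free arrangement to any of its hyperplanes is inductively free. We extend this from hyperplanes to flats of any codimension, and from arrangements to multiarrangements: if a multirestriction of an inductively free multiarrangement is free, with exponents complementary to those of the localization, then it is inductively free. For a free simple arrangement we show that the flats satisfying this condition are precisely the modular ones. The condition also holds for locally heavy hyperplanes in free multiarrangements.

We prove the same theorem for divisional freeness. We also exhibit an inductively free arrangement whose restriction to a flat of codimension two has no free multiplicity, so a condition on the flat is needed.
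\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Freeness of a hyperplane arrangement is in general lost on restriction to a hyperplane. Ziegler \cite{Z} discovered that it survives if the restricted hyperplanes are counted with multiplicity. His construction makes sense for any multiarrangement and any subspace, and we state it in that generality. The ground field $\BBK$ is arbitrary.

\begin{defn}
\label{def:multires}
Let $(\CA,\mu)$ be a multiarrangement in $V=\BBK^\ell$ and let $X\subseteq V$ be a subspace. The \emph{multirestriction} $(\CA^X,\mu^X)$ is the multiarrangement in $X$ given by
\[
\CA^X:=\{H\cap X\mid H\in\CA,\ X\not\subseteq H\},\qquad
\mu^X(Y):=\sum_{H\in\CA,\ H\cap X=Y}\mu(H).
\]
The members of $\CA$ which contain $X$, with their multiplicities, define a multiarrangement $(\CA/X,\mu/X)$ in $V/X$. For the simple multiplicity $\mu=\one$ we write $\kappa^X$ in place of $\mu^X$. If $H\in\CA$, then $(\CA^H,\kappa^H)$ is the \emph{Ziegler restriction} of $\CA$ to $H$.
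\end{defn}

\begin{theorem}[{\cite[Thm.~11]{Z}}]
\label{thm:ziegler}
Let $\CA$ be free with $\exp\CA=\{1,e_2,\ldots,e_\ell\}$ and let $H\in\CA$. Then $(\CA^H,\kappa^H)$ is free with exponents $\{e_2,\ldots,e_\ell\}$.
\end{theorem}

After treating reflection arrangements in \cite{HR18}, Hoge and R\"ohrle obtained the following counterpart for inductive freeness. It was applied to restrictions of reflection arrangements in \cite{HRW}.

\begin{theorem}[{\cite[Thm.~1.3]{HR}}]
\label{thm:HR}
Let $\CA$ be inductively free and let $H\in\CA$. Then $(\CA^H,\kappa^H)$ is inductively free.
\end{theorem}

Theorem \ref{thm:HR} is confined to codimension one. It also cannot be iterated, because it starts from a simple arrangement and produces a multiarrangement. We remove both limitations. To this end we give a name to the conclusion of Theorem \ref{thm:ziegler}.

\begin{defn}
\label{def:split}
A subspace $X$ \emph{splits} the free multiarrangement $(\CA,\mu)$ if $(\CA^X,\mu^X)$ is free and, as multisets,
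\[
\exp(\CA,\mu)=\exp(\CA/X,\mu/X)\sqcup\exp(\CA^X,\mu^X).
\]
Here $(\CA/X,\mu/X)$ is automatically free, see \S\ref{ssec:local}.
\end{defn}

Our main result says that wherever Ziegler's theorem holds, its inductive version holds too.

\begin{theorem}
\label{thm:main}
If $(\CA,\mu)$ is inductively free and $X$ splits $(\CA,\mu)$, then $(\CA^X,\mu^X)$ is inductively free.
\end{theorem}

In view of Theorem \ref{thm:ziegler}, the case $\mu=\one$, $X\in\CA$ is Theorem \ref{thm:HR}.

Our second theorem supplies combinatorial criteria for the hypothesis. A flat $X\in L(\CA)$ is \emph{modular} if $X+Y\in L(\CA)$ for every $Y\in L(\CA)$. In particular, every member of $\CA$ is modular. We call a modular flat $X$ \emph{locally heavy} in $(\CA,\mu)$ if
\begin{equation}
\label{eq:heavy}
\mu(H)\ \ge \sum_{K\in\CA_Z\setminus\{H\}}\mu(K)
\end{equation}
whenever $Z\in L(\CA)$ has codimension two, $|\CA_Z|\ge3$, and $H=X+Z$ is a hyperplane. For $X\in\CA$ this is the notion of Abe and K\"uhne \cite[Def.~1.1]{AK22}.

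\begin{theorem}
\label{thm:modular}
Let $(\CA,\mu)$ be free and let $X\in L(\CA)$.
\begin{itemize}
\item[(i)] If $X$ splits $(\CA,\mu)$, then $X$ is modular.
\item[(ii)] If $X$ is modular and $\mu=\one$, then $X$ splits $(\CA,\mu)$.
\item[(iii)] If $X$ is modular and locally heavy, then $X$ splits $(\CA,\mu)$.
\end{itemize}
\end{theorem}

So Theorem \ref{thm:ziegler}, including its statement about exponents, extends to the modular flats and to no others. Together, Theorems \ref{thm:main} and \ref{thm:modular} give the same extension of Theorem \ref{thm:HR}.

\begin{corollary}
\label{cor:modular}
Let $\CA$ be inductively free and let $X\in L(\CA)$ be modular, of any codimension. Then $(\CA^X,\kappa^X)$ is inductively free. Its exponents are obtained from those of $\CA$ by removing those of $\CA/X$.
\end{corollary}

At a locally heavy hyperplane the multirestriction agrees with the Euler restriction, by \cite[Prop.~4.1(1), (2)]{ATW}. This gives a second consequence.

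\begin{corollary}
\label{cor:heavy}
The Euler restriction of an inductively free multiarrangement to a locally heavy hyperplane is inductively free.
\end{corollary}

\begin{remarks}
(i). The closest earlier results on splitting that we know of concern hyperplanes. For $X\in\CA$, Theorem \ref{thm:modular}(ii) is Ziegler's theorem, and Theorem \ref{thm:modular}(iii) is due to Abe and K\"uhne, \cite[Thm.~3.4]{AK18} and \cite[Prop.~3.1]{AK22}. Those results are about freeness only. We obtain the general case by reducing it to hyperplanes, see Proposition \ref{prop:local}. For modular $X$, the inclusion $\exp(\CA/X)\subseteq\exp\CA$ already follows from the factorization theorems of Stanley \cite{St} and Terao \cite[Thm.~4.137]{OT}.

(ii). The plan of the proof of Theorem \ref{thm:main} comes from \cite{HR}. As there, we distinguish two cases according to the last hyperplane $H$ of an inductive chain, and in one of them we interpolate between two multiplicities. Lemmas \ref{lem:transversal} and \ref{lem:filtration} take the place of \cite[Lem.~2.12, Lem.~3.16]{HR}. The new difficulty arises when $H$ contains $X$. Deleting $H$ may then destroy the splitting, and the Euler derivation, on which the interpolation in \cite{HR} rests, is no longer available. Lemma \ref{lem:containing} constructs a substitute for it.
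\end{remarks}

Some condition on $X$ is unavoidable, even if one is prepared to replace $\kappa^X$ by a different multiplicity.

\begin{theorem}
\label{thm:sharp}
There is an inductively free arrangement $\CA$ in $\BBQ^7$ with a flat $X$ of codimension two such that $(\CA^X,\nu)$ is not free for any $\nu:\CA^X\to\BBZ_{>0}$.
\end{theorem}

We turn to weaker hypotheses. By \cite[Thm.~1.9]{HR}, additive freeness does not pass to Ziegler restrictions, and by \cite[Ex.~5.2]{HR}, a Ziegler restriction of a divisionally free arrangement need not be inductively free. Divisional freeness itself, however, is preserved. See Definition \ref{def:classes} for its meaning in the presence of multiplicities.

\begin{theorem}
\label{thm:div}
If $(\CA,\mu)$ is divisionally free and $X$ splits $(\CA,\mu)$, then $(\CA^X,\mu^X)$ is divisionally free. In particular, all Ziegler restrictions of a divisionally free arrangement are divisionally free.
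\end{theorem}

Our last theorem gives inductive freeness of $(\CA^X,\mu^X)$ without requiring it of $(\CA,\mu)$. It can be applied repeatedly along a flag of subspaces containing $X$. For $\mu=\one$ and $X=H$ it is the inductive part of \cite[Cor.~1.8]{HR}.

\begin{theorem}
\label{thm:step}
Suppose that $X$ splits the free multiarrangement $(\CA,\mu)$. Let $H\in\CA$ contain $X$, and suppose that the deletion of $(\CA,\mu)$ with respect to $H$ is free. Then $X$ splits the Euler restriction $(\CA^H,\mu^*)$. If $(\CA^H,\mu^*)$, or just its multirestriction to $X$, is inductively free, then so is $(\CA^X,\mu^X)$.
\end{theorem}

\begin{example}
Let $q\ge3$ and $1\le k\le p\le\ell-3$. The complex intermediate arrangement $\CA=\CA^p_\ell(q)$ is defined by
\[
x_1\cdots x_p\prod_{1\le i<j\le\ell}(x_i^q-x_j^q).
\]
It is free but not inductively free. Its deletion with respect to $\ker x_1$ is free, and its restriction to $\ker x_1$ is the inductively free reflection arrangement of $G(q,1,\ell-1)$; see \cite[\S6.4]{OT} and \cite{AHR}.

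Let $X=\{x_1=\cdots=x_k=0\}$. Every flat $Y$ is cut out by equations of the forms $x_i=0$ and $x_i=\omega x_j$ with $\omega^q=1$. Hence $X+Y$ is cut out by equations of these forms with $i,j\le k$, and so $X$ is modular. By Theorems \ref{thm:modular} and \ref{thm:step}, the multiarrangement defined by
\[
\prod_{k<i\le p}x_i^{kq+1}\prod_{p<i\le\ell}x_i^{kq}\prod_{k<i<j\le\ell}(x_i^q-x_j^q)
\]
is inductively free. The case $k=1$ is in \cite[Ex.~1.17]{HR}.
\end{example}

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:split} we describe splitting in terms of derivations and study how it behaves under deletion and Euler restriction. Theorems \ref{thm:main} to \ref{thm:step} are proved in Section \ref{sec:proofs}. Section \ref{sec:complements} contains an application to concentrated multiplicities and some comments on the limits of our results.

\section{Recollections and Preliminaries}
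\label{sec:prelim}

\subsection{}
We use the notation of \cite{OT} for arrangements. Let $S=S(V^*)$, let $\fm$ be its maximal homogeneous ideal, and identify $\Der(S)$ with $S\otimes V$, graded by the polynomial degree $\pdeg$. For each hyperplane $H$ fix $\alpha_H\in V^*$ with kernel $H$. We write $\doteq$ for equality up to a non-zero scalar.

Let $U\subseteq V$ be a subspace and $U^\perp\subseteq V^*$ its annihilator. The image of $f\in S$ in $S(U^*)=S/U^\perp S$ is denoted by $f|_U$. A derivation $\theta$ with $\theta(U^\perp)\subseteq U^\perp S$ induces a derivation $\theta|_U$ of $S(U^*)$.

\subsection{}
In a multiarrangement $(\CA,\mu)$ we take $\mu$ to be positive on $\CA$, and we extend it by zero to all other hyperplanes of $V$. Then $\mu$ determines $\CA$, and we mostly drop $\CA$ from the notation. Multiplicities are ordered pointwise, and $\delta_H$ is the indicator function of $H$. Set $|\mu|=\sum_H\mu(H)$, $Q(\mu)=\prod_H\alpha_H^{\mu(H)}$, and
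\[
D(\mu)=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_H^{\mu(H)}S\text{ for all }H\}.
\]
If this graded module is free, then $\mu$ is \emph{free}, and $\exp\mu$ is the multiset of degrees of a homogeneous basis.

\begin{theorem}[{\cite[Thm.~8]{Z}; see also \cite[Thm.~2.1]{AK22}}]
\label{thm:saito}
Let $\theta_1,\ldots,\theta_\ell\in D(\mu)$. Then $Q(\mu)$ divides the determinant $\det(\theta_1,\ldots,\theta_\ell)$ of their coefficient matrix. They form a basis of $D(\mu)$ if and only if $\det(\theta_1,\ldots,\theta_\ell)\doteq Q(\mu)$.
\end{theorem}

Thus if a basis of $D(\mu)$ lies in $D(\nu)$, then $\nu\le\mu$. In particular, a free multiplicity is determined by any basis of its module of derivations.

\subsection{}
\label{ssec:local}
For a subspace $X$, let $\CA_X=\{H\in\CA\mid X\subseteq H\}$ and let $\mu_X$ be the restriction of $\mu$ to $\CA_X$. This \emph{localization} is a multiarrangement in $V$. It is the product of $\mu/X$ and the empty arrangement in $X$. If $\mu$ is free, then so are $\mu_X$ and $\mu/X$, \cite[Prop.~1.7]{ANN}.

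Let $\fp$ be a prime ideal of $S$ and let $Y$ be the intersection of all $H\in\CA$ with $\alpha_H\in\fp$. The forms $\alpha_H$ with $H\in\CA\setminus\CA_Y$ are units in $S_\fp$, so
\begin{equation}
\label{eq:loc}
D(\mu)_\fp=D(\mu_Y)_\fp .
\end{equation}

\subsection{}
Let $H\in\CA$. The \emph{deletion} of $\mu$ with respect to $H$ is $\mu-\delta_H$. The \emph{Euler restriction} $(\CA^H,\mu^*)$ of \cite{ATW} is defined as follows. For $Z\in\CA^H$, the rank two module $D(\mu/Z)$ has a homogeneous basis of which exactly one member is divisible by $\alpha_H$, and $\mu^*(Z)$ is the degree of the other member. So $\mu^*(Z)$ depends only on $H$ and $\mu_Z$. If $\mu=\one$, then $\mu^*=\one$. We write $\mu^{*H}$ for $\mu^*$ to indicate the hyperplane.

We call $H\in\CA$ \emph{removable} for $\mu$ if both $\mu$ and $\mu-\delta_H$ are free. The next lemma is \cite[Thm.~0.4]{ATW} when $M=D(\mu)$ and $M'=D(\mu-\delta_H)$. We need it for other modules as well.

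\begin{lemma}
\label{lem:elementary}
Let $M'$ be a graded free $S$-module of rank $n$ and $M$ a graded free submodule of rank $n$. Suppose that the determinant of the inclusion is a non-zero linear form $\alpha$. Then $M'$ has a homogeneous basis $\psi,\theta_2,\ldots,\theta_n$ such that $\alpha\psi,\theta_2,\ldots,\theta_n$ is a basis of $M$.
\end{lemma}

\begin{proof}
Since $\alpha\notin\fm^2$, the matrix of the inclusion has rank $n-1$ modulo $\fm$. So we may number a homogeneous basis $\theta_1,\ldots,\theta_n$ of $M$ in such a way that $\theta_2,\ldots,\theta_n$ are independent in $M'/\fm M'$. By Nakayama's lemma some homogeneous $\psi$ completes them to a basis of $M'$. Write $\theta_1=a\psi+\sum_{i\ge2}b_i\theta_i$. Then $a$ is the determinant of the inclusion, so $a\doteq\alpha$.
\end{proof}

\begin{theorem}[{\cite[Thm.~0.6]{ATW}}]
\label{thm:ATW}
Let $H\in\CA$. Suppose that $\psi,\theta_2,\ldots,\theta_\ell$ is a homogeneous basis of $D(\mu-\delta_H)$ and that $\alpha_H\psi,\theta_2,\ldots,\theta_\ell$ is a basis of $D(\mu)$. Then $\theta_2|_H,\ldots,\theta_\ell|_H$ is a basis of $D(\mu^{*H})$.
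\end{theorem}

\subsection{}
We use the two classes of free multiarrangements in the following recursive form.

\begin{defn}
\label{def:classes}
The empty multiarrangement $\mu=0$, in any dimension, is both inductively free and divisionally free. A multiarrangement $\mu\ne0$ is
\begin{itemize}
\item[(i)] \emph{inductively free} if it has a removable hyperplane $H$ such that $\mu-\delta_H$ and $\mu^{*H}$ are inductively free;
\item[(ii)] \emph{divisionally free} if it has a removable hyperplane $H$ such that $\mu^{*H}$ is divisionally free.
\end{itemize}
\end{defn}

In \cite[Def.~0.9]{ATW}, the freeness of $\mu$ in (i) is replaced by the condition $\exp\mu^{*H}\subseteq\exp(\mu-\delta_H)$. The two versions agree, by Lemma \ref{lem:elementary}, Theorem \ref{thm:ATW} and the addition theorem \cite[Thm.~0.7]{ATW}.

For a simple arrangement, $H$ is removable if and only if $\CA^H$ is free and $\chi(\CA^H,t)$ divides $\chi(\CA,t)$. This follows from \cite[Thm.~1.1]{Abe} and \cite[Thms.~4.46, 4.51, 4.137]{OT}. So for $\mu=\one$, part (ii) is Abe's divisional freeness.

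\section{Splitting and Free Filtrations}
\label{sec:split}

\subsection{}
Fix a multiarrangement $\mu$ in $V$ and a subspace $X$ of dimension $r$ and codimension $k$. Let $R=S(X^\perp)\subseteq S$, and let
\[
\pi:S\otimes V\longrightarrow S\otimes V/X
\]
be the projection, which restricts a derivation of $S$ to $R$. The elements of its kernel $S\otimes X$ are called \emph{vertical}. They are the derivations which annihilate $X^\perp$. Set
\begin{align*}
N(\mu)&:=D(\mu)\cap(S\otimes X),\\
G(\mu)&:=\{\zeta\in S\otimes V/X\mid\zeta(\alpha_H)\in\alpha_H^{\mu(H)}S\text{ for all }H\in\CA_X\}.
\end{align*}
We have an exact sequence of graded modules
\begin{equation}
\label{eq:sequence}
0\longrightarrow N(\mu)\longrightarrow D(\mu)\overset{\pi}{\longrightarrow}G(\mu).
\end{equation}
As $S$ is a free $R$-module, $G(\mu)=S\otimes_RD(\mu/X)$. So if $\mu$ is free, then $G(\mu)$ has a homogeneous basis with degrees $\exp(\mu/X)$ and determinant $\doteq Q(\mu_X)$.

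If $\theta$ is vertical, then $\theta(\alpha)$ depends only on $\beta=\alpha|_X$ for $\alpha\in V^*$, and we also denote it by $\theta(\beta)$. The determinant of $r$ vertical derivations is taken with respect to a basis of $X$.

\begin{lemma}
\label{lem:vertical}
Let $\theta\in N(\mu)$ and $Y=\ker\beta\in\CA^X$. Then $\theta(\beta)$ is divisible by
\[
P_Y:=\prod_{H\cap X=Y}\alpha_H^{\mu(H)}.
\]
Consequently, $\theta|_X\in D(\mu^X)$, and the determinant of any $r$ elements of $N(\mu)$ is divisible by $Q(\mu)/Q(\mu_X)$.
\end{lemma}

\begin{proof}
If $H\cap X=Y$, then $\theta(\alpha_H)\doteq\theta(\beta)$. This gives the first claim. The second follows because $P_Y|_X\doteq\beta^{\mu^X(Y)}$. Taking $\beta$ as a coordinate on $X$, we see that $P_Y$ divides the determinant. The $P_Y$ are pairwise coprime and their product is $Q(\mu)/Q(\mu_X)$.
\end{proof}

We call a homogeneous basis of $D(\mu)$ \emph{adapted to $X$} if $r=\dim X$ of its members are vertical.

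\begin{proposition}
\label{prop:split}
For free $\mu$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ splits $\mu$;
\item[(ii)] $\pi(D(\mu))=G(\mu)$;
\item[(iii)] $D(\mu)$ has a basis adapted to $X$.
\end{itemize}
If they hold, then moreover:
\begin{itemize}
\item[(a)] $N(\mu)$ is free, and any homogeneous basis of $N(\mu)$, together with any homogeneous lift to $D(\mu)$ of a homogeneous basis of $G(\mu)$, is an adapted basis;
\item[(b)] the vertical members of any adapted basis have determinant $\doteq Q(\mu)/Q(\mu_X)$, and their restrictions to $X$ form a basis of $D(\mu^X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (ii). Since $G(\mu)$ is graded free, \eqref{eq:sequence} is then a split short exact sequence. So $N(\mu)$ is graded projective, hence free, of rank $r$. This gives (a) and (iii).

Assume (iii), and let $\eta_1,\ldots,\eta_k,\theta_1,\ldots,\theta_r$ be an adapted basis with the $\theta_i$ vertical. Its coefficient matrix is block triangular, so
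\[
Q(\mu)\doteq\det(\pi\eta_1,\ldots,\pi\eta_k)\cdot\det(\theta_1,\ldots,\theta_r).
\]
The first factor is divisible by $Q(\mu_X)$. By Lemma \ref{lem:vertical}, the second is divisible by $Q(\mu)/Q(\mu_X)$. Hence both quotients are non-zero scalars. It follows that the $\pi\eta_j$ form a basis of $G(\mu)$, so their degrees are $\exp(\mu/X)$. It also follows that the derivations $\theta_i|_X\in D(\mu^X)$ have determinant $\doteq Q(\mu^X)$. Theorem \ref{thm:saito} now gives (b) and (i).

Assume (i). Choose a complement of $X^\perp$ in $V^*$, so that $S=R\otimes S(X^*)$. For a non-zero element $u$ of $S$ or of $S\otimes X$, let $\init u$ be its non-zero component of least degree in the variables of $R$. On $S$ this operation is multiplicative, and $\init P_Y\doteq\beta^{\mu^X(Y)}$ for $Y=\ker\beta\in\CA^X$. If $0\ne\theta\in N(\mu)$, then $(\init\theta)(\beta)$ is either zero or equal to $\init(\theta(\beta))$. By Lemma \ref{lem:vertical} it is divisible by $\beta^{\mu^X(Y)}$. Thus $\init\theta\in R\otimes D(\mu^X)$. A finite-dimensional space has the same dimension as the span of its initial forms. So in each polynomial degree $p$ we have
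\begin{align*}
\dim D(\mu)_p&=\dim N(\mu)_p+\dim\pi(D(\mu))_p\\
&\le\dim\bigl(R\otimes D(\mu^X)\bigr)_p+\dim G(\mu)_p,
\end{align*}
where the inequality holds term by term. The graded $S$-modules $R\otimes D(\mu^X)$ and $G(\mu)$ are free, with generators in degrees $\exp\mu^X$ and $\exp(\mu/X)$. By (i), the inequality is therefore an equality. Hence $\pi(D(\mu))_p=G(\mu)_p$ for all $p$, which is (ii).
\end{proof}

\begin{remark}
\label{rem:hyperplane}
By Proposition \ref{prop:split}(ii), a hyperplane $H$ splits a free multiplicity $\mu$ if and only if there is an $\eta\in D(\mu)$ with $\eta(\alpha_H)=\alpha_H^{\mu(H)}$. Such derivations are the good summands of \cite{AK18}.
\end{remark}

\subsection{}
Splitting can be tested on hyperplanes in localizations.

\begin{proposition}
\label{prop:local}
Let $\mu$ be free. Suppose that $X+Y$ splits $\mu_Y$ for every $Y\in L(\CA)$ such that $X+Y$ is a hyperplane. Then $X$ splits $\mu$.
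\end{proposition}

\begin{proof}
Since $\pi^{-1}(G(\mu))=D(\mu_X)$, the cokernel of $\pi$ in \eqref{eq:sequence} is
\[
C(\mu,X):=D(\mu_X)\big/\bigl(D(\mu)+S\otimes X\bigr).
\]
By Proposition \ref{prop:split} we have to show that it vanishes. Suppose not, and let $\fp$ be a minimal prime of its support. Let $Y$ be the intersection of all $H\in\CA$ with $\alpha_H\in\fp$, and set
\[
W=X+Y,\qquad c=\codim Y,\qquad e=\codim W\le c.
\]
As $\fp$ contains $Y^\perp$, its height is at least $c$.

By \eqref{eq:loc}, applied to $\mu$ and to $\mu_X$, we have $D(\mu)_\fp=D(\mu_Y)_\fp$ and $D(\mu_X)_\fp=D(\mu_W)_\fp$. Also $S\otimes Y\subseteq D(\mu_Y)$. Therefore
\[
C(\mu,X)_\fp=C(\mu_Y,W)_\fp .
\]
So $\fp$ is a minimal prime of the support of $C(\mu_Y,W)$. In particular, this module is non-zero and $e\ge1$.

Now $C(\mu_Y,W)$ is the cokernel of a map from $D(\mu_Y)/(S\otimes Y)$, which is free of rank $c$, to $D(\mu_W)/(S\otimes W)$, which is free of rank $e$. So $\fp$ is minimal over the ideal of maximal minors of an $e\times c$ matrix. Such a prime has height at most $c-e+1$, \cite[Thm.~13.10]{Mat}. It follows that $e=1$. But then $W$ is a hyperplane, and $C(\mu_Y,W)=0$ by hypothesis. This is a contradiction.
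\end{proof}

\subsection{}
We now compare $\mu^X$ with the multirestrictions of a deletion and of an Euler restriction of $\mu$. First we take a hyperplane that does not contain $X$.

\begin{lemma}
\label{lem:transversal}
Let $H$ be removable for $\mu$, and suppose that $X$ splits $\mu$ and $X\not\subseteq H$. Set $Y=X\cap H$ and $\mu'=\mu-\delta_H$. Then $X$ splits $\mu'$, the subspace $Y$ splits $\mu^{*H}$, and $Y$ is removable for $\mu^X$. Moreover,
\[
\mu^X-\delta_Y=(\mu')^X\qquad\text{and}\qquad(\mu^X)^{*Y}=(\mu^{*H})^Y .
\]
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:split} throughout. Since $G(\mu')=G(\mu)$ and $D(\mu)\subseteq D(\mu')$, the subspace $X$ splits $\mu'$. The first identity is clear from Definition \ref{def:multires}, and it shows that $Y$ is removable for $\mu^X$.

By Proposition \ref{prop:split}(a) and (b), $N(\mu)\subseteq N(\mu')$ is an inclusion of graded free modules with determinant $\doteq\alpha_H$. Lemma \ref{lem:elementary} gives a homogeneous basis $\psi,\theta_2,\ldots,\theta_r$ of $N(\mu')$ such that $\alpha_H\psi,\theta_2,\ldots,\theta_r$ is a basis of $N(\mu)$. Their restrictions to $X$ are bases of $D(\mu^X-\delta_Y)$ and $D(\mu^X)$. By Theorem \ref{thm:ATW}, $\theta_2|_Y,\ldots,\theta_r|_Y$ is a basis of $D((\mu^X)^{*Y})$.

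Let $\eta_1,\ldots,\eta_k\in D(\mu)$ be a homogeneous lift of a homogeneous basis of $G(\mu)$. It completes the above bases of $N(\mu')$ and $N(\mu)$ to bases of $D(\mu')$ and $D(\mu)$. By Theorem \ref{thm:ATW},
\[
\eta_1|_H,\ldots,\eta_k|_H,\ \theta_2|_H,\ldots,\theta_r|_H
\]
is a basis of $D(\mu^{*H})$. The annihilator of $Y$ in $H^*$ is the image of $X^\perp$, and $\dim Y=r-1$. So this basis is adapted to $Y$. Hence $Y$ splits $\mu^{*H}$, and $\theta_2|_Y,\ldots,\theta_r|_Y$ is also a basis of $D((\mu^{*H})^Y)$. The second identity follows.
\end{proof}

\subsection{}
For a hyperplane containing $X$, the next lemma is the main step of the paper. When $\mu=\one$ and $X=H$, the derivation $\xi$ below can be taken to be the Euler derivation of $H$.

\begin{lemma}
\label{lem:containing}
Let $H$ be removable for $\mu$, and suppose that $X$ splits $\mu$ and $X\subseteq H$. Then $X$ splits $\mu^{*H}$, and $\nu:=(\mu^{*H})^X$ satisfies $\nu\le\mu^X$. If $\nu\ne\mu^X$, then $D(\nu)$ has a homogeneous basis $\xi,\vartheta_2,\ldots,\vartheta_r$ such that
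\begin{itemize}
\item[(i)] $\vartheta_2,\ldots,\vartheta_r\in D(\mu^X)$;
\item[(ii)] $\nu(Y)=\pdeg\xi$ for every hyperplane $Y$ of $X$ with $\nu(Y)<\mu^X(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_H$ and $\mu'=\mu-\delta_H$. Both $\mu/X$ and $\mu'/X$ are free. By Lemma \ref{lem:elementary}, applied over $R$, there is a homogeneous basis $\zeta_1,\ldots,\zeta_k$ of $D(\mu'/X)$ such that $\alpha\zeta_1,\zeta_2,\ldots,\zeta_k$ is a basis of $D(\mu/X)$. These are also $S$-bases of $G(\mu')$ and $G(\mu)$. Set
\[
d:=\pdeg(\alpha\zeta_1)\ge1 .
\]
By Proposition \ref{prop:split}, $D(\mu)$ has a homogeneous basis $\eta_1,\ldots,\eta_k,\theta_1,\ldots,\theta_r$ with the $\theta_i$ vertical, $\pi\eta_1=\alpha\zeta_1$, and $\pi\eta_j=\zeta_j$ for $j\ge2$.

Lemma \ref{lem:elementary} also gives a homogeneous $\psi\in D(\mu')$ such that $\alpha\psi$ belongs to a basis of $D(\mu)$. Write
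\[
\alpha\psi=\sum_{j=1}^ka_j\eta_j+\sum_{i=1}^rb_i\theta_i
\]
with homogeneous coefficients. Since $\alpha\psi\notin\fm D(\mu)$, one of them is a non-zero constant. Now $\pi\psi\in G(\mu')$, say $\pi\psi=\sum_jc_j\zeta_j$. Applying $\pi$ to the last display shows that $a_j=\alpha c_j$ for $j\ge2$. So the non-zero constant occurs among $a_1,b_1,\ldots,b_r$. After replacing $\psi$ by $\psi-\sum_{j\ge2}c_j\eta_j\in D(\mu')$, we have
\[
\alpha\psi=a_1\eta_1+\sum_{i=1}^rb_i\theta_i .
\]

\emph{Case A: $a_1$ is a non-zero constant.} Exchanging $\eta_1$ for $\alpha\psi$ gives a basis of $D(\mu)$. By Theorem \ref{thm:saito}, exchanging $\eta_1$ for $\psi$ gives a basis of $D(\mu')$. By Theorem \ref{thm:ATW},
\[
\eta_2|_H,\ldots,\eta_k|_H,\ \theta_1|_H,\ldots,\theta_r|_H
\]
is a basis of $D(\mu^{*H})$. It is adapted to $X$, so $X$ splits $\mu^{*H}$. By Proposition \ref{prop:split}(b), the $\theta_i|_X$ form a basis of both $D(\nu)$ and $D(\mu^X)$. So in this case $\nu=\mu^X$.

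\emph{Case B: some $b_i$, say $b_1$, is a non-zero constant.} Replacing $\theta_1$ by $\sum_ib_i\theta_i$, we may assume that
\begin{equation}
\label{eq:relation}
\alpha\psi=a_1\eta_1+\theta_1 .
\end{equation}
Now exchanging $\theta_1$ for $\alpha\psi$, respectively $\psi$, gives a basis of $D(\mu)$, respectively $D(\mu')$. By Theorem \ref{thm:ATW},
\[
\eta_1|_H,\ldots,\eta_k|_H,\ \theta_2|_H,\ldots,\theta_r|_H
\]
is a basis of $D(\mu^{*H})$. Since $\pi\eta_1=\alpha\zeta_1$ vanishes on $H$, the derivation $\eta_1|_H$ is vertical. So this basis too is adapted to $X$. Hence $X$ splits $\mu^{*H}$, and
\[
\xi:=\eta_1|_X,\qquad\vartheta_i:=\theta_i|_X\quad(2\le i\le r)
\]
is a basis of $D(\nu)$ with $\pdeg\xi=d$. On the other hand, $\theta_1|_X,\vartheta_2,\ldots,\vartheta_r$ is a basis of $D(\mu^X)$, which gives (i). By \eqref{eq:relation} we have $\theta_1|_X=-a_1|_X\,\xi$. So $Q(\mu^X)\doteq a_1|_X\,Q(\nu)$, and therefore $\nu\le\mu^X$.

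Only (ii) remains. The two cases show in particular that
\begin{equation}
\label{eq:dichotomy}
(\mu^{*H})^X=\mu^X\qquad\text{or}\qquad d\in\exp\,(\mu^{*H})^X .
\end{equation}
Let $Y$ be a hyperplane of $X$ with $\nu(Y)<\mu^X(Y)$. We apply \eqref{eq:dichotomy} to the localization $\mu_Y$, with the same $H$ and $X$. Its hypotheses are satisfied. Indeed, $\mu_Y$ and $\mu_Y-\delta_H=\mu'_Y$ are free, and $X$ splits $\mu_Y$ because $G(\mu_Y)=G(\mu)$ and $D(\mu)\subseteq D(\mu_Y)$. Moreover $\mu_Y/X=\mu/X$, so we may use the same $\zeta_j$, and the number $d$ is unchanged.

The Euler multiplicity at a hyperplane $Z$ of $H$ depends only on $\mu_Z$. So $(\mu_Y)^{*H}=(\mu^{*H})_Y$, and we get
\[
\bigl((\mu_Y)^{*H}\bigr)^X=\nu(Y)\,\delta_Y,\qquad(\mu_Y)^X=\mu^X(Y)\,\delta_Y .
\]
These multiplicities differ. By \eqref{eq:dichotomy}, $d$ belongs to $\exp(\nu(Y)\delta_Y)=\{\nu(Y),0,\ldots,0\}$. Since $d\ge1$, we conclude that $\nu(Y)=d=\pdeg\xi$.
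\end{proof}

It follows that $\nu$ and $\mu^X$ are joined by a free filtration whose Euler restrictions are themselves multirestrictions of $\nu$.

\begin{lemma}
\label{lem:filtration}
In the situation of Lemma \ref{lem:containing}, every multiplicity $\lambda$ with $\nu\le\lambda\le\mu^X$ is free. If $Y$ is a hyperplane of $X$ with $\lambda(Y)>\nu(Y)$, then $Y$ is removable for $\lambda$, it splits $\nu$, and $\lambda^{*Y}=\nu^Y$.
\end{lemma}

\begin{proof}
We may assume that $\nu\ne\mu^X$. Take $\xi,\vartheta_2,\ldots,\vartheta_r$ as in Lemma \ref{lem:containing}. The derivations
\[
\frac{Q(\lambda)}{Q(\nu)}\,\xi,\ \vartheta_2,\ldots,\vartheta_r
\]
lie in $D(\lambda)$ and form a basis of it, by Theorem \ref{thm:saito}. Let $Y=\ker\beta$ satisfy $\lambda(Y)>\nu(Y)$. Then the same applies to $\lambda-\delta_Y$. So $Y$ is removable for $\lambda$, and by Theorem \ref{thm:ATW} the $\vartheta_i|_Y$ form a basis of $D(\lambda^{*Y})$.

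By Lemma \ref{lem:containing}(i), each $\vartheta_i(\beta)$ is divisible by $\beta^{\nu(Y)+1}$. By Lemma \ref{lem:containing}(ii), $\xi(\beta)=c\beta^{\nu(Y)}$ with $c\in\BBK$. Here $c\ne0$, as otherwise a basis of $D(\nu)$ would lie in $D(\nu+\delta_Y)$. So there are homogeneous polynomials $g_i$ with $\vartheta_i(\beta)=\beta g_i\,\xi(\beta)$. Then
\[
\xi,\ \vartheta_2-\beta g_2\xi,\ \ldots,\ \vartheta_r-\beta g_r\xi
\]
is a basis of $D(\nu)$ adapted to $Y$. By Proposition \ref{prop:split}, $Y$ splits $\nu$, and the derivations $(\vartheta_i-\beta g_i\xi)|_Y=\vartheta_i|_Y$ form a basis of $D(\nu^Y)$. Hence $\lambda^{*Y}=\nu^Y$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} --- \ref{thm:step}}
\label{sec:proofs}

\subsection{}
We prove the positive results first and leave Theorem \ref{thm:sharp} to \S\ref{ssec:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on the pair $(\dim V,|\mu|)$ in lexicographic order, for all subspaces $X$ at once. If $\mu=0$, then $\mu^X=0$. Otherwise choose a removable hyperplane $H$ such that $\mu'=\mu-\delta_H$ and $\mu^{*H}$ are inductively free.

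Suppose that $X\not\subseteq H$, and set $Y=X\cap H$. By Lemma \ref{lem:transversal}, $X$ splits $\mu'$ and $Y$ splits $\mu^{*H}$. So $(\mu')^X$ and $(\mu^{*H})^Y$ are inductively free by induction. By the same lemma, they are the deletion and the Euler restriction of $\mu^X$ with respect to its removable hyperplane $Y$. Hence $\mu^X$ is inductively free.

Suppose that $X\subseteq H$. By Lemma \ref{lem:containing}, $X$ splits $\mu^{*H}$. As $\dim H<\dim V$, the multiplicity $\nu=(\mu^{*H})^X$ is inductively free by induction. Since $\nu\le\mu^X$, we can choose a chain
\[
\nu=\lambda_0<\lambda_1<\cdots<\lambda_n=\mu^X,\qquad\lambda_i=\lambda_{i-1}+\delta_{Y_i},
\]
with $n\ge0$. By Lemma \ref{lem:filtration}, $Y_i$ is removable for $\lambda_i$, it splits $\nu$, and $\lambda_i^{*Y_i}=\nu^{Y_i}$. As $\dim X<\dim V$, the induction hypothesis applies to $\nu$ and $Y_i$, so $\nu^{Y_i}$ is inductively free. Thus inductive freeness passes from $\lambda_{i-1}$ to $\lambda_i$ for each $i$, and $\mu^X$ is inductively free.
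\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
(i). Let $Y\in L(\CA)$, and let $v$ lie in every member of $\CA$ that contains $X+Y$. We have to show that $v\in X+Y$. Set
\[
f=\prod_{H\in\CA_X\setminus\CA_Y}\alpha_H^{\mu(H)} .
\]
Then $f|_Y\ne0$ and $\pi(f\otimes v)\in G(\mu)$. By Proposition \ref{prop:split}, there is a $\theta\in D(\mu)$ with $\pi\theta=\pi(f\otimes v)$. Let $\gamma\in X^\perp\cap Y^\perp$. As $\gamma\in X^\perp$, we have $\theta(\gamma)=\gamma(v)f$. As $\gamma$ is a linear combination of the $\alpha_H$ with $H\in\CA_Y$, we have $\theta(\gamma)|_Y=0$. So $\gamma(v)=0$ for all such $\gamma$, that is, $v\in X+Y$.

(ii) and (iii). We check the hypothesis of Proposition \ref{prop:local}. Let $Y\in L(\CA)$ be such that $H=X+Y$ is a hyperplane. Since $X$ is modular, $H\in\CA_Y$. By Remark \ref{rem:hyperplane} we need an $\eta\in D(\mu_Y)$ with $\eta(\alpha_H)=\alpha_H^{\mu(H)}$.

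In case (ii) we take the Euler derivation. In case (iii), every $Z\in(\CA_Y)^H$ satisfies $Y\subseteq Z\subseteq H$, so $X+Z=H$ and $(\CA_Y)_Z=\CA_Z$. By \eqref{eq:heavy}, $H$ is a locally heavy hyperplane of the free multiarrangement $\mu_Y$. For such a hyperplane, the existence of $\eta$ is \cite[Prop.~3.1]{AK22}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
We use induction on $\dim V$. We may assume that $\mu\ne0$. Choose a removable hyperplane $H$ such that $\mu^{*H}$ is divisionally free.

If $X\not\subseteq H$, then by Lemma \ref{lem:transversal} the subspace $Y=X\cap H$ splits $\mu^{*H}$ and is removable for $\mu^X$. The Euler restriction $(\mu^X)^{*Y}=(\mu^{*H})^Y$ is divisionally free by induction. Hence so is $\mu^X$.

If $X\subseteq H$, then $\nu=(\mu^{*H})^X$ is divisionally free by Lemma \ref{lem:containing} and induction. If $\nu=\mu^X$, we are done. Otherwise pick $Y$ with $\nu(Y)<\mu^X(Y)$. By Lemma \ref{lem:filtration}, $Y$ splits $\nu$ and is removable for $\mu^X$. The Euler restriction $(\mu^X)^{*Y}=\nu^Y$ is divisionally free by induction. Hence so is $\mu^X$.

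The last assertion of the theorem follows from Theorem \ref{thm:ziegler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
By Lemma \ref{lem:containing}, $X$ splits $\mu^{*H}$. So if $\mu^{*H}$ is inductively free, then so is $\nu=(\mu^{*H})^X$, by Theorem \ref{thm:main}. Now suppose that $\nu$ is inductively free. By Lemma \ref{lem:filtration}, we can pass from $\nu$ to $\mu^X$ through free multiplicities, adding one hyperplane at a time. Every Euler restriction on the way has the form $\nu^Y$, where $Y$ splits $\nu$. These are inductively free by Theorem \ref{thm:main}, and therefore so is $\mu^X$.
\end{proof}

\subsection{}
\label{ssec:sharp}
The example for Theorem \ref{thm:sharp} is built from the rational arrangement $X_3$ defined by $xyz(x+y)(x+z)(y+z)$.

\begin{theorem}[{\cite[Thm.~4.2]{DW}}]
\label{thm:DW}
The free positive multiplicities on $X_3$ are those given by $x^ny^nz^n(x+y)(x+z)(y+z)$ with $n$ even. Their exponents are $\{n+1,n+1,n+1\}$.
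\end{theorem}

It is known that $X_3$ is a restriction of a free arrangement of ten hyperplanes, \cite[Rem.~5.3]{DW}. We glue two such arrangements along a hyperplane. The resulting restriction belongs to the class of $TF_2$ arrangements, whose free multiplicities were studied by DiPasquale \cite[\S6]{DiP}. We give a direct argument for the case at hand.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We denote hyperplanes by their linear forms. Let
\[
\CB(y,z,t)=\{t,\ t+x,\ \ y,\ y+t,\ y+t+x,\ \ z,\ z+t,\ z+t+x,\ \ y+z+t\},
\]
and in $\BBQ^7$ set
\[
\CA=\{x\}\cup\CB(y,z,t)\cup\CB(y',z',t'),\qquad X=\{t=t'=0\}.
\]

\emph{Step 1: $\CA$ is inductively free.} We use the following standard observation. Let $\CC$ be inductively free and let $w$ be a new variable. Let $l_1,\ldots,l_m$ be distinct linear forms in the old variables whose pairwise differences define members of $\CC$. Then $\CC\cup\{w+l_1,\ldots,w+l_m\}$ is inductively free with exponents $\exp\CC\sqcup\{m\}$. Indeed, if we add the new hyperplanes one at a time, each restriction is a copy of $\CC$.

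Now let $\CC$ be an inductively free arrangement that contains $x$, in variables other than $y,z,t$. Three applications of the observation, with $w=t,y,z$, show that $\CC$ together with the first eight members of $\CB(y,z,t)$ is inductively free with exponents $\exp\CC\sqcup\{2,3,3\}$. The restriction of $\CC\cup\CB(y,z,t)$ to the ninth member is
\[
\CC_1=\CC\cup\{y,\ y-x,\ \ z,\ z-x,\ z+y-x,\ \ z+y\}.
\]
By the observation, $\CC_1\setminus\{z+y\}$ is inductively free with exponents $\exp\CC\sqcup\{2,3\}$. The restriction of $\CC_1$ to $z+y$ is $\CC\cup\{y,y-x,y+x\}$, which is inductively free with exponents $\exp\CC\sqcup\{3\}$. So $\CC_1$ is inductively free with exponents $\exp\CC\sqcup\{3,3\}$, and hence $\CC\cup\CB(y,z,t)$ is inductively free. Applying this twice, starting from $\CC=\{x\}$, shows that $\CA$ is inductively free.

\emph{Step 2: $\CA^X$ has no free positive multiplicity.} The arrangement $\CA^X$ is the union of two copies of $X_3$, in the variables $x,y,z$ and $x,y',z'$. Each copy is a localization of $\CA^X$. Suppose that $\nu$ is a free positive multiplicity on $\CA^X$. By \S\ref{ssec:local} and Theorem \ref{thm:DW}, $\nu$ takes the same even value $n$ on $x,y,z,y',z'$ and the value $1$ on the other hyperplanes.

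Let $D_1$ and $D_2$ be the free modules of derivations of the two copies, over $\BBQ[x,y,z]$ and $\BBQ[x,y',z']$. Let $G_1$ and $G_2$ be their extensions to $T=\BBQ[x,y,z,y',z']$. An element of $D(\nu)$ is the same as a pair $(\theta_1,\theta_2)\in G_1\oplus G_2$ with $\theta_1(x)=\theta_2(x)$. So we have an exact sequence
\[
0\longrightarrow D(\nu)\longrightarrow G_1\oplus G_2\overset{\varphi}{\longrightarrow}T\longrightarrow T/J\longrightarrow0,
\qquad\varphi(\theta_1,\theta_2)=\frac{\theta_1(x)-\theta_2(x)}{x^n},
\]
where the homogeneous ideal $J$ is generated by the $\theta(x)/x^n$ with $\theta\in D_1\cup D_2$.

The ideal $J$ is proper. Otherwise, by symmetry, $D_1$ contains a derivation $\theta$ of degree $n$ with $\theta(x)=x^n$. Then $\theta(y)=by^n$ and $\theta(z)=cz^n$ for some $b,c\in\BBQ$. As $n$ is even, the conditions at $x+y$ and $x+z$ force $b=c=-1$. But $y+z$ does not divide $y^n+z^n$.

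So $T/J$ is non-zero and has a free resolution of length two. Hence $J$ has height at most two. However, $D_1$ contains
\[
x^n(x+y)(x+z)\,\partial_x\qquad\text{and}\qquad x^ny^nz^n(y+z)(\partial_x-\partial_y-\partial_z),
\]
and similarly for $D_2$. So $J$ contains the regular sequence
\[
(x+y)(x+z),\qquad y^nz^n(y+z),\qquad(y'z')^n(y'+z').
\]
Thus $J$ has height at least three, a contradiction.
\end{proof}

\section{Complements}
\label{sec:complements}

\subsection{Raising the multiplicity of one hyperplane}
By \cite[Cor.~5.6]{HR}, an inductively free simple arrangement stays inductively free when the multiplicity of a single hyperplane is raised. Theorem \ref{thm:main} extends this to multiarrangements, and the converse holds as well. For a locally heavy hyperplane, the result is an inductive version of \cite[Cor.~3.2]{AK22}.

\begin{corollary}
Suppose that $H\in\CA$ splits the free multiarrangement $(\CA,\mu)$, and let $n\ge1$. Then $\mu+n\delta_H$ is free and is split by $H$. It is inductively free if and only if $\mu$ is.
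\end{corollary}

\begin{proof}
It suffices to treat $\mu^+=\mu+\delta_H$. Let $\eta,\theta_2,\ldots,\theta_\ell$ be a basis of $D(\mu)$ adapted to $X=H$, with the $\theta_i$ vertical. By Theorem \ref{thm:saito}, $\alpha_H\eta,\theta_2,\ldots,\theta_\ell$ is an adapted basis of $D(\mu^+)$. So $H$ splits $\mu^+$. Theorem \ref{thm:ATW} and Proposition \ref{prop:split}(b) give $(\mu^+)^{*H}=\mu^H$. If $\mu$ is inductively free, then so is $\mu^H$, by Theorem \ref{thm:main}, and hence so is $\mu^+$.

For the converse we use induction on $(\dim V,|\mu|)$. Let $K$ be removable for $\mu^+$, with $\mu^+-\delta_K$ and $(\mu^+)^{*K}$ inductively free. If $K=H$, we are done. Let $K\ne H$. We have $N(\mu)=N(\mu^+)$. By the proof of Lemma \ref{lem:transversal}, applied to $\mu^+$, we may choose the $\theta_i$ so that $\theta_2=\alpha_K\psi$ with $\psi\in N(\mu^+-\delta_K)$. By Theorem \ref{thm:saito}, $\eta,\psi,\theta_3,\ldots,\theta_\ell$ is a basis of $D(\mu-\delta_K)$, and it is adapted to $H$. So $\mu-\delta_K$ is inductively free by induction.

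By Theorem \ref{thm:ATW}, $\eta|_K,\theta_3|_K,\ldots,\theta_\ell|_K$ is a basis of $D(\mu^{*K})$, and it is adapted to $H\cap K$. By the same theorem, multiplying its first member by $\alpha_H|_K$ gives a basis of $D((\mu^+)^{*K})$. Hence $(\mu^+)^{*K}=\mu^{*K}+\delta_{H\cap K}$, and $\mu^{*K}$ is inductively free by induction. Therefore $\mu$ is inductively free.
\end{proof}

\subsection{Hyperplanes that do not split}
For multiarrangements, the hypothesis on $X$ in Theorem \ref{thm:main} cannot be dropped even in codimension one. Let $\CA$ and $X$ be as in \S\ref{ssec:sharp}. The Ziegler restriction of $\CA$ to $\ker t$ is inductively free, and $X$ is one of its hyperplanes. The restriction to that hyperplane carries no free positive multiplicity.

The bound \eqref{eq:heavy} cannot be lowered by one in Theorem \ref{thm:modular}(iii). The multiarrangement $x^2y^2z^2(x+y)(x+z)(y+z)$ is free with exponents $\{3,3,3\}$. So $H=\ker x$, which has multiplicity $2$, does not split it. At both triple flats in $H$, the right-hand side of \eqref{eq:heavy} equals $3$.

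\subsection{Two questions}
Let $X$ be a modular flat of a complex arrangement $\CA$. By Terao's theorem \cite{T}, the complement of $\CA$ fibres over that of $\CA/X$. Each fibre is the complement of an affine arrangement, and $(\CA^X,\kappa^X)$ is the Ziegler restriction of its cone to the hyperplane at infinity. We do not know whether this cone is inductively free whenever $\CA$ is. Our proof of Corollary \ref{cor:modular} does not pass through it.

We also leave open whether Theorem \ref{thm:main} holds for recursive freeness, as it does for $\mu=\one$ and $X\in\CA$ by \cite[Thm.~1.6]{HR}. Our argument does not apply there, because it gives no control over the splitting when a hyperplane is added to $\mu$.

\end{document}
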